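\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm,algpseudocode,booktabs,xspace}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\sse}{\subseteq}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\batch}{\mathcal{B}}
\newcommand{\sst}{\ensuremath{\mathsf{SST}}\xspace}
\DeclareMathOperator{\cost}{Cost}
\DeclareMathOperator{\EX}{\mathbb{E}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{Tight Bounds for Sequential Testing with Subadditive Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In subadditive series testing, independent components are tested in batches until a failure is found or all components have passed, and the aim is to minimize the expected cost. Harris, Nagarajan and Tan gave a $(4\rho+\gamma)$-approximation algorithm based on a $\rho$-approximate ratio oracle and a $\gamma$-approximate value oracle. Under the same assumptions, we obtain the ratio $e\rho$ when $\gamma\le\rho$ and $\gamma e^{\rho/\gamma}$ when $\gamma\ge\rho$. With exact oracles, this improves $5$ to $e\approx2.718$. We prove a matching lower bound, for all $\rho$ and $\gamma$, against algorithms that make subexponentially many oracle calls and pay the listed price of each batch they use. Our analysis replaces the earlier reduction to minimum sum set cover by a form of the P\'olya--Knopp inequality. As applications, the ratio for routing costs drops from $9.5$ to $5.44$, and the ratio for machine activation costs comes within an additive $1+o(1)$ of the greedy set cover bound. By a separate argument, we improve the $(5+\epsilon)$-approximation for tree costs to a PTAS.
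\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a device with $n$ parts must be certified before it is shipped. Each part is faulty independently with a known probability, and one faulty part is enough to reject the device. Since inspection ends at the first fault, its expected cost depends on the order of the tests. If every test is paid for separately, it is optimal to sort the tests by cost divided by failure probability~\cite{But72,Mit60}.

Tests often share their costs, however. Opening a module gives access to all the parts inside it, one machine can run several tests, and one trip can reach several sites. The inspector must then choose batches as well as an order. Harris, Nagarajan and Tan~\cite{HNT25} captured these situations in the \emph{subadditive series testing} problem (\sst). Their algorithm picks batches greedily and, at a suitable point, performs all remaining tests together. It is a $(4\rho+\gamma)$-approximation, where $\rho$ and $\gamma$ are the factors lost in choosing a greedy batch and in covering the remaining tests.

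In this paper, we determine the best ratio that can be obtained from these two subroutines. The constant $4$ can be replaced by $e$, and the two losses do not add up: as long as $\gamma\le\rho$, the ratio does not depend on $\gamma$ at all.

\subsection{Problem Definition}\label{sec:defn}

There are $n$ tests, and test $i\in[n]$ passes independently with a given rational probability $p_i$. We write $P(S)=\prod_{i\in S}p_i$ for $S\sse[n]$.

\subsubsection{Cost structure}\label{sec:cost}

The \emph{allowed batches} form a downward closed family $\f\sse2^{[n]}$ that contains all singletons and may be given implicitly. Each $B\in\f$ has a \emph{price} $c_B\ge0$, with $c_\emptyset=0$ and $c_{B'}\le c_B$ for $B'\sse B$. For any $S\sse[n]$, let $c(S)$ be the least total price of a collection of allowed batches that covers $S$. The function $c$ is monotone and subadditive.

A solution is an ordered partition $\batch=\langle B_1,\dots,B_k\rangle$ of $[n]$ into allowed batches. Its expected cost is
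\[
\cost(\batch)=\sum_{j=1}^k P(B_1\cup\dots\cup B_{j-1})\cdot c_{B_j},
\]
and $\opt$ is the minimum of this quantity. Any sequence of allowed batches that covers $[n]$ gives a solution of no larger cost once repeated tests are deleted.

In~\cite{HNT25}, prices are \emph{normalized}, meaning that a set $S$ is charged $c(S)$. This does not change $\opt$, because $S$ can be replaced by the batches of its cheapest cover. It can only lower the cost of a given solution. So our algorithmic guarantees hold with or without normalization.

\subsubsection{Oracles for the cost function}

We use the two oracles of~\cite{HNT25}. Each reports an upper bound on the price of what it returns.

\begin{definition}[$\gamma$-approximate value oracle]
On input $S\sse[n]$, the oracle outputs a cover $\mathcal D\sse\f$ of $S$ and a number $D$ with $\sum_{B\in\mathcal D}c_B\le D\le\gamma\cdot c(S)$.
\end{definition}

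\begin{definition}[$\rho$-approximate ratio oracle]
On input $U\sse[n]$ with $P(U)<1$, the oracle outputs an allowed batch $B\sse U$ with $P(B)<1$ and a number $C\ge c_B$ such that
\[
\frac{C}{1-P(B)}\le\rho\cdot\min\left\{\frac{c_{B'}}{1-P(B')}\;:\;B'\in\f,\ B'\sse U,\ P(B')<1\right\}.
\]
\end{definition}

\subsection{Results and Techniques}\label{sec:results}

For $\rho,\gamma\ge1$, define
\[
\Gamma(\rho,\gamma)=\begin{cases}e\rho&\text{if }\gamma\le\rho,\\ \gamma\, e^{\rho/\gamma}&\text{if }\gamma\ge\rho.\end{cases}
\]

\begin{theorem}\label{thm:main}
Given a $\rho$-approximate ratio oracle and a $\gamma$-approximate value oracle, \sst has a deterministic $\Gamma(\rho,\gamma)$-approximation algorithm. It calls the ratio oracle at most $n$ times and the value oracle once.
\end{theorem}

For $\gamma\ge\rho$ we have $\Gamma\le\gamma+(e-1)\rho$ and $\Gamma\le\gamma+\rho+\rho^2/\gamma$. In particular, $\Gamma<4\rho+\gamma$ for all $\rho$ and $\gamma$.

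The algorithm is the truncated greedy algorithm of~\cite{HNT25} with an explicit stopping rule, and our bound also holds for their version. What is new is the analysis. In~\cite{HNT25}, outcomes are treated as elements of a minimum sum set cover instance. The resulting factor $4$ makes no use of the product form of the outcome probabilities. We use independence to bound the progress of greedy inside each optimal batch separately, and then multiply these bounds. The probability that greedy is still running is then controlled by a \emph{geometric mean} of the corresponding probabilities for the optimum. This is where the constant $e$ comes from.

Our second result is that no other way of using the oracles does better.

\begin{theorem}\label{thm:hard}
Fix $\rho,\gamma\ge1$ and $\Gamma'<\Gamma(\rho,\gamma)$. There is $\alpha>0$ such that the following holds for infinitely many $n$. Consider any randomized algorithm that knows the probabilities and learns about the prices only through at most $2^{\alpha n}$ oracle calls. Then there is an instance with $n$ tests, together with a $\rho$-approximate ratio oracle and a $\gamma$-approximate value oracle, on which the output costs more than $\Gamma'\cdot\opt$ with probability at least $1-2^{-\alpha n}$.
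\end{theorem}

The theorem needs no complexity assumption. It holds even if the algorithm may call the ratio oracle with positive pass probabilities of its own choice. With normalized prices, the lower bound $e\rho$ still holds, even for an exact value oracle. So Theorem~\ref{thm:main} is tight under both conventions when $\gamma\le\rho$. For $\gamma>\rho$, we prove tightness only when each batch is charged its price $c_B$.

Theorem~\ref{thm:main} improves the guarantees of~\cite{HNT25} for tree, capacitated tree, machine activation and routing costs; see Table~\ref{tab:apps}. For tree costs, we go below the oracle bound by working with the tree directly.

\begin{theorem}\label{thm:tree}
For every fixed $\epsilon>0$, \sst with tree costs has a polynomial-time $(1+\epsilon)$-approximation algorithm.
\end{theorem}

The problem is NP-hard already for trees of depth one~\cite{HNT25}.

\subsection{Related Work}

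Batched testing of series systems, and the greedy ratio heuristic for it, were introduced in~\cite{DOSSU17}. When a batch costs a fixed setup charge plus the individual test costs, a constant-factor approximation was given in~\cite{DGSU16} and a PTAS in~\cite{SS22}. This is the case of a tree of depth one, so Theorem~\ref{thm:tree} extends the latter result. Setup charges for other systems are treated in~\cite{TXN24}, and \cite{Unl25} is a recent survey. For general subadditive costs, the best earlier bound that we know of is that of~\cite{HNT25}. That paper also shows that greedy without truncation can lose a factor $\Omega(\sqrt n)$.

For minimum sum set cover, greedy is a $4$-approximation, and a smaller constant would imply $\mathrm P=\mathrm{NP}$~\cite{FLT04}. The upper bound extends, as $4\rho$, to a broad class of ordering problems with subadditive costs~\cite{HHL22}. As in those papers, we express the greedy cost through the ratios of the chosen sets. Our comparison with the optimum is different.

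The lower bound hides a random structure from the oracles, a standard method in submodular optimization (see, e.g.,~\cite{SF11}). Like the hardness proof in~\cite{FLT04}, it combines covering instances at many scales. The PTAS adapts the shifting technique that Sitters~\cite{Sit21} developed for minimum latency problems.

\subsection{Preliminaries on the P\'olya--Knopp Inequality}

The P\'olya--Knopp inequality is the integral form of Carleman's inequality (see~\cite{JPW03}). It states that $\int_0^\infty\exp\bigl(\frac1\lambda\int_0^\lambda\ln F\bigr)\,d\lambda\le e\int_0^\infty F$ for positive $F$. We need a version in which the outer integral stops at a finite point. The proof keeps a boundary term, in the manner of Redheffer's refinement of Carleman's inequality~\cite{Red67}.

\begin{lemma}\label{lem:pk}
Let $h:[0,\infty)\to[0,\infty)$ be a step function with finitely many steps and bounded support, and let $m(\lambda)=\frac1\lambda\int_0^\lambda h$. If $u>0$ and $0\le T\le\frac1u\int_0^\infty h$, then
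\[
\int_0^Te^{m(\lambda)}\,d\lambda\le\frac{e^u}{u}\int_0^\infty\bigl(e^{h(s)}-1\bigr)\,ds.
\]
\end{lemma}

\begin{proof}
Assume $T>0$. The function $m$ is bounded and continuous on $(0,\infty)$, and $\lambda m'=h-m$ away from the jumps of $h$. Using $1+x\le e^x$,
\[
u\,e^m+(\lambda e^m)'=e^m(1+u+h-m)\le e^{u+h}.
\]
Integrate over $(0,T)$, multiply by $e^{-u}$, and use $1+x\le e^x$ again:
\begin{align*}
ue^{-u}\int_0^Te^m&\le\int_0^Te^h-Te^{m(T)-u}\\
&\le\int_0^Te^h-T\bigl(1+m(T)-u\bigr)=\int_0^T(e^h-1-h)+uT.
\end{align*}
Since $e^h-1-h\ge0$ and $uT\le\int_0^\infty h$, the last expression is at most $\int_0^\infty(e^h-1)$.
\end{proof}

\section{Algorithm}\label{sec:alg}

Performing all remaining tests ends the process with certainty. If this costs $D$, we may regard it as one more greedy option, whose ratio is $D/1$. Algorithm~\ref{alg:main} takes this option as soon as the ratio oracle fails to beat it.

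\begin{algorithm}[ht]
\caption{Threshold Greedy}\label{alg:main}
\begin{algorithmic}[1]
\State call the value oracle on $[n]$ to get a cover $\mathcal D$ and a bound $D$; set $U\gets[n]$
\While{$P(U)<1$}
\State call the ratio oracle on $U$ to get a batch $B$ and a bound $C$
\State \textbf{if} $C\ge D\cdot(1-P(B))$ \textbf{then} leave the loop
\State append $B$ to the solution and set $U\gets U\setminus B$
\EndWhile
\State append the batches of $\mathcal D$ in any order, deleting repeated tests
\end{algorithmic}
\end{algorithm}

Let $\alg$ be the expected cost of the output. Fix an optimal solution $\langle O_1,\dots,O_\ell\rangle$, and write $b_j=c_{O_j}$, $P_j=P(O_j)$ and $C^*=\sum_jb_j$. The optimal batches cover $[n]$, so $D\le\gamma\,c([n])\le\gamma C^*$. For $\lambda>0$, define
\[
\Phi(\lambda)=\prod_{j:\,b_j<\lambda}\min\left\{1,\ \frac{P_j}{1-b_j/\lambda}\right\}.
\]
We first bound $\alg$ by an integral of $\Phi$, and then bound this integral in terms of $\opt$.

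\paragraph{Bounding the greedy cost.}
Call a set $U$ \emph{$\lambda$-expensive} if $c_B\ge\lambda(1-P(B))$ for every allowed $B\sse U$. Such a set is also $\lambda'$-expensive for all $\lambda'\le\lambda$. If the untested set is expensive, then a failure has probably been found already.

\begin{lemma}\label{lem:survive}
If $U$ is $\lambda$-expensive, then $P([n]\setminus U)\le\Phi(\lambda)$.
\end{lemma}

\begin{proof}
The batch $O_j\cap U$ is allowed and has price at most $b_j$. Hence $P(O_j\cap U)\ge1-b_j/\lambda$. If $b_j<\lambda$, this gives
\[
P(O_j\setminus U)=\frac{P_j}{P(O_j\cap U)}\le\frac{P_j}{1-b_j/\lambda}.
\]
Also $P(O_j\setminus U)\le1$ for every $j$. The lemma follows from $P([n]\setminus U)=\prod_jP(O_j\setminus U)$.
\end{proof}

\begin{lemma}\label{lem:alg}
$\alg\le\rho\int_0^{D/\rho}\Phi(\lambda)\,d\lambda$.
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_k$ be the batches appended in the loop, with bounds $C_1,\dots,C_k$. For $0\le t\le k$, let $U_t=[n]\setminus(B_1\cup\dots\cup B_t)$ and $\Pi_t=P([n]\setminus U_t)$. For $1\le t\le k$, let $\theta_t=C_t/(1-P(B_t))$, which is less than $D$. Finally, set $\theta_{k+1}=D$ and $\Pi_{k+1}=0$.

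The set $U_{t-1}$ is $(\theta_t/\rho)$-expensive for each $1\le t\le k+1$. For $t\le k$, this is the guarantee of the ratio oracle. For $t=k+1$, either the oracle returned a ratio of at least $D$, or $P(U_k)=1$ and the claim is trivial.

The batches appended after the loop have total price at most $D$. Therefore
\begin{equation}\label{eq:alg}
\alg\le\sum_{t=1}^k\Pi_{t-1}C_t+\Pi_kD=\sum_{t=1}^{k+1}\theta_t(\Pi_{t-1}-\Pi_t)=\int_0^D\sum_{t:\,\theta_t>x}(\Pi_{t-1}-\Pi_t)\,dx.
\end{equation}
Fix $x\in(0,D)$ and let $t(x)$ be the first index with $\theta_{t(x)}>x$. By telescoping, the integrand at $x$ is at most $\Pi_{t(x)-1}$. As $U_{t(x)-1}$ is $(x/\rho)$-expensive, Lemma~\ref{lem:survive} gives $\Pi_{t(x)-1}\le\Phi(x/\rho)$. Substituting $x=\rho\lambda$ completes the proof.
\end{proof}

\paragraph{Relating $\Phi$ to the optimum.}

\begin{lemma}\label{lem:opt}
For every $u>0$, we have $\int_0^{C^*/u}\Phi(\lambda)\,d\lambda\le\frac{e^u}{u}\sum_{j=1}^\ell b_j\prod_{i<j}P_i=\frac{e^u}{u}\cdot\opt$.
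\end{lemma}

\begin{proof}
We prove the inequality for arbitrary numbers $b_j\ge0$ and $P_j\in[0,1]$. Both sides are continuous in $(P_1,\dots,P_\ell)$, the left side by dominated convergence. So we may assume $0<P_j<1$. Let $\lambda_j=b_j/(1-P_j)$. The left side does not depend on the order of the indices, and swapping adjacent indices with $\lambda_j>\lambda_{j+1}$ decreases the right side. So we may also assume $\lambda_1\le\dots\le\lambda_\ell$.

Let $r_j=-\ln P_j$ and $Q_j=P_1\cdots P_j$, with $Q_0=1$. Define
\[
h(s)=\sum_{j:\,\lambda_j>s}r_j,\qquad\text{so that}\qquad m(\lambda)=\frac1\lambda\int_0^\lambda h=\sum_jr_j\min\{1,\lambda_j/\lambda\}.
\]
We express $C^*$, the optimal cost and $\Phi$ in terms of $h$. First, $r_j\ge1-P_j$ gives
\begin{equation}\label{eq:h1}
C^*=\sum_j\lambda_j(1-P_j)\le\sum_j\lambda_jr_j=\int_0^\infty h.
\end{equation}
Second, the indices with $\lambda_j>s$ form a suffix, so by telescoping
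\begin{equation}\label{eq:h2}
\sum_jb_jQ_{j-1}=\sum_j\lambda_j(Q_{j-1}-Q_j)=\int_0^\infty\sum_{j:\,\lambda_j>s}(Q_{j-1}-Q_j)\,ds=Q_\ell\int_0^\infty(e^h-1).
\end{equation}
Third, consider an index with $z=\lambda_j/\lambda<1$. Then $b_j<\lambda$, and the weighted AM--GM inequality gives $1-b_j/\lambda=(1-z)+zP_j\ge P_j^{z}$. So this index contributes a factor of at most $P_j^{1-z}$ to $\Phi(\lambda)$. All other factors are at most $1$, and hence
\begin{equation}\label{eq:h3}
\Phi(\lambda)\le\prod_jP_j^{\,1-\min\{1,\lambda_j/\lambda\}}=Q_\ell\,e^{m(\lambda)}.
\end{equation}
By~\eqref{eq:h1}, Lemma~\ref{lem:pk} applies with $T=C^*/u$. Multiplying its conclusion by $Q_\ell$ and using \eqref{eq:h2} and~\eqref{eq:h3} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u=\min\{1,\rho/\gamma\}$. Then $D/\rho\le\gamma C^*/\rho\le C^*/u$. By Lemmas~\ref{lem:alg} and~\ref{lem:opt},
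\[
\alg\le\rho\cdot\frac{e^u}{u}\cdot\opt=\Gamma(\rho,\gamma)\cdot\opt.
\]
Each call to the ratio oracle is made on a nonempty set, and it either removes a test or ends the loop. So there are at most $n$ such calls.
\end{proof}

\paragraph{The algorithm of~\cite{HNT25}.}
That algorithm runs greedy to the end. It then truncates at the index $k$ that minimizes $\sum_{t\le k}\Pi_{t-1}C_t+\Pi_kD_k$, where $D_k\le\gamma\,c(U_k)$ comes from the value oracle. Take $D=\gamma\,c([n])$, so that $D_k\le D$ for all $k$. At the index where our rule would stop, their objective is at most the sum in~\eqref{eq:alg}. Hence their algorithm is also a $\Gamma(\rho,\gamma)$-approximation.

\section{Applications}\label{sec:apps}

Polynomial-time oracles with the parameters in Table~\ref{tab:apps} are constructed in~\cite[\S3]{HNT25} for the following cost structures.
\begin{itemize}
\item \emph{Tree costs.} The tests are the leaves of a rooted tree with nonnegative node weights. Every set is allowed, and its price is the weight of the union of its root-to-leaf paths. In the capacitated version, only sets of at most a given size are allowed.
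\item \emph{Machine activation costs.} Each machine has a price and a set of tests that it can run. A batch is allowed if some machine can run all of it, and it is charged for the cheapest such machine.
\item \emph{Routing costs.} The tests are points of a metric space with a root. The price of a set is the length of a shortest tour through the set and the root.
\end{itemize}
Substituting these oracles into Theorem~\ref{thm:main} gives the last column of the table, apart from the first row. There it gives $e+\epsilon$, which we improve below. Our analysis charges the bounds $C_t$ and $D$ reported by the oracles, so the guarantees apply to the tours and machines that the oracles actually find.

\begin{table}[ht]
\centering
\caption{Previous and new approximation ratios. Here $H_n=\sum_{i=1}^n1/i$ is the greedy set cover bound, which is written as $\ln n$ in~\cite{HNT25}.}\label{tab:apps}
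\begin{tabular}{@{}lcccc@{}}
\toprule
\textbf{Cost structure}&$\rho$&$\gamma$&\textbf{Previous}~\cite{HNT25}&\textbf{New}\\\midrule
Tree&$1+\epsilon$&$1$&$5+\epsilon$&$1+\epsilon$\\
Capacitated tree&$1+\epsilon$&$1+\epsilon$&$5+\epsilon$&$e+\epsilon$\\
Machine activation&$1$&$H_n$&$H_n+4$&$H_n+1+1/H_n$\\
Routing, general metric&$2+\epsilon$&$1.5$&$9.5$&$2e+\epsilon\approx5.44$\\
Routing, Euclidean&$1+\epsilon$&$1+\epsilon$&$5+\epsilon$&$e+\epsilon$\\\bottomrule
\end{tabular}
\end{table}

\subsection{A PTAS for Tree Costs}

Following~\cite{Sit21}, we cut the time axis into blocks and solve each block from scratch, ignoring what earlier blocks have tested. A good choice of cuts makes the repeated work negligible.

Let $V$ be the node set of the tree, and note that $c_B=c(B)$ here. Tests with $c(\{i\})=0$ can be performed first for free. After removing them and scaling, we may assume $c(\{i\})\ge1$ for all $i$. Fix a rational $\epsilon\in(0,1)$, and let $t_l=(1+\epsilon)^l$ and $K=\lceil\epsilon^{-2}\rceil$. Let $N\ge0$ be the least index with $t_N\ge C^*$. Since $C^*\le\sum_ic(\{i\})$, we can try all candidates for $N$ in polynomial time.

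For a \emph{shift} $\sigma\in\{0,\dots,K-1\}$, cut the sequence $0,\dots,N$ after every index congruent to $\sigma$ modulo $K$. This gives \emph{blocks} of at most $K$ consecutive indices. Define the increasing sequence
\[
T_l=(1+\epsilon)\Bigl(t_l+\sum_{0\le j<l,\ j\equiv\sigma\ (\mathrm{mod}\ K)}t_j\Bigr).
\]
Consider a block $I$ with first index $a$. A \emph{plan} for $I$ is a list $(B_l)_{l\in I}$ of disjoint, possibly empty, sets of tests, which must cover $[n]$ if $N\in I$. The plan is \emph{$\beta$-timely} if $c(B_a)+\dots+c(B_l)\le\beta t_l$ for all $l\in I$. Its \emph{value} is
\[
\sum_{l\in I,\ l<N}(T_{l+1}-T_l)\cdot P(B_a\cup\dots\cup B_l).
\]

\begin{lemma}\label{lem:dp}
Suppose that a block has a $1$-timely plan of value $x$. Then a $(1+\epsilon)$-timely plan of value at most $e^\epsilon x$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Round each node weight down to a multiple of $\epsilon t_a/(K|V|)$. This lowers any sum $c(B_a)+\dots+c(B_l)$ by at most $\epsilon t_a\le\epsilon t_l$. Round each nonzero $p_i$ up to an integer power of $(1+\epsilon/n)^{-1}$. This raises any $P(S)$ by a factor of at most $e^\epsilon$. So it suffices to find a $1$-timely plan of least value in the rounded instance.

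Consider a node $v$ and an assignment of the leaves of its subtree to the sets $B_l$. Leaves may stay unassigned if $N\notin I$. The \emph{signature} of the assignment lists three items for each $l\in I$: a bit telling whether $B_l$ received a leaf, the weight that $B_l$ uses inside the subtree, and the product of the pass probabilities of these leaves. We discard signatures with a weight above $(1+\epsilon)^Kt_a$. Each weight then has $O_\epsilon(|V|)$ possible values. Each product is zero or a power of $(1+\epsilon/n)^{-1}$ with exponent $O(n^2\epsilon^{-1}\log(1/p_{\min}))$, where $p_{\min}$ is the least nonzero $p_i$. As $|I|\le K$, the number of signatures is polynomial in the input size.

We compute all attainable signatures from the leaves upwards, keeping one assignment for each. At a node $v$, we merge the children one at a time, taking the OR of the bits, adding the weights and multiplying the products. We then add the weight of $v$ for each $l$ whose bit is set. A signature at the root determines both the value of the plan and whether it is $1$-timely.
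\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
For each shift, apply Lemma~\ref{lem:dp} to every block and concatenate the plans into $B_0,\dots,B_N$. Return the cheapest solution found over all shifts and all candidates for $N$.

Consider the correct $N$ and a fixed shift. The sequence covers $[n]$, and $c(B_0)+\dots+c(B_l)\le T_l$ for each $l$. Testing continues beyond $B_l$ with probability at most $P(B_a\cup\dots\cup B_l)$, where $a$ is the first index in the block of $l$. So the expected cost is at most $T_0$ plus the total value of the plans.

Let $S_l$ be the union of the optimal batches $O_j$ with $b_1+\dots+b_j\le t_l$. Then $S_N=[n]$. By subadditivity, $(S_a,\ S_{a+1}\setminus S_a,\ S_{a+2}\setminus S_{a+1},\dots)$ is a $1$-timely plan for the block starting at $a$. Let $X\ge1$ be the random amount paid by the optimal solution, and let $L$ be the least index with $t_L\ge X$. Then $L\le N$ and $t_L\le(1+\epsilon)X$. Moreover, $\Pr[L>l]=P(S_l)$ for $l<N$. By Lemma~\ref{lem:dp}, our expected cost is at most
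\[
T_0+e^\epsilon\sum_{l<N}(T_{l+1}-T_l)\Pr[L>l]\le e^\epsilon\,\EX[T_L].
\]
Since $\sum_{j<l}t_j\le t_l/\epsilon$, the average of $T_l$ over the $K$ shifts is at most $(1+\epsilon)(1+\frac1{\epsilon K})t_l\le(1+\epsilon)^2t_l$. The index $L$ does not depend on the shift. So some shift gives cost at most $e^\epsilon(1+\epsilon)^3\cdot\opt$, and rescaling $\epsilon$ completes the proof.
\end{proof}

\section{Hardness Results}\label{sec:hard}

We now prove Theorem~\ref{thm:hard}. We first build a \emph{public} instance in which every solution is expensive. We then plant a random cheap solution in it, and show that the oracles can keep answering as if nothing had been planted. Since only oracle calls are counted, we allow real-valued prices and probabilities.

\paragraph{Parameters.}
Fix $u\in(0,1)$ with $u\le\rho/\gamma$, and let $\Lambda=\rho e^u/(1-u)$. Take $\epsilon>0$ such that $R=1/\epsilon$ is an integer and
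\begin{equation}\label{eq:eps}
2\epsilon<u\exp\bigl(-e\Lambda/(\rho u)\bigr).
\end{equation}
In particular, $2\epsilon<u<R$. Let $J=R^2$ and $\kappa=e^{-2\epsilon/u}$. Split $(0,R]$ into the intervals $I_j=((j-1)\epsilon,j\epsilon]$ for $j\in[J]$, and set
\[
w_j=\int_{I_j}e^{-v/u}\,dv\quad(j\in[J]),\qquad w_0=\frac\rho\gamma-\sum_{j=1}^Jw_j=\frac\rho\gamma-u+ue^{-R/u}>0,\qquad\xi=\epsilon w_J.
\]
Choose the remaining constants in the following order.
\begin{enumerate}
\item[(C1)] An integer $k\ge2$ with $\rho w_j/k\le\xi/2$ for all $j\in[J]$, and $\bigl(\max\{0,1-\frac{x}{k-1}\}\bigr)^k\ge e^{-x}-\epsilon^2$ for all $x\ge0$. Any large $k$ works, since the left side converges to $e^{-x}$ uniformly on bounded intervals and the right side is negative for large $x$. Set $\nu=\frac1{2Jk}$ and $\mu=\frac{\nu}{2(J+1)}$.
\item[(C2)] A number $\eta\in(0,1)$ so small that $\rho(1-\mu^\eta)\le\xi$ and $\rho\,\kappa^{1-1/\eta}\ge\Lambda R^2$.
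\item[(C3)] The number $\delta>0$ with $\rho\,\delta^\eta=\xi/2$.
\end{enumerate}
Finally, $n$ is a large multiple of $J\binom{k^2}{k}$. We write $o_\epsilon(1)$ for terms that do not depend on $n$ and tend to $0$ as $\epsilon\to0$, with $\rho,\gamma,u$ fixed.

\subsection{The Public Instance}

Every test passes with probability $e^{-R/n}$. Define the \emph{reward} of a set as $r(S)=R|S|/n$, so that $P(S)=e^{-r(S)}$. Split the tests into equal \emph{levels} $V_1,\dots,V_J$, each of reward $\epsilon$.

Inside each level we place a standard integrality gap example for set cover. Every test has a \emph{type}, which is a $k$-element subset of $[k^2]$, and all types are equally frequent in each level. For $q\in[k^2]$, the \emph{public set} $A_{j,q}$ consists of the tests of $V_j$ whose type contains $q$. Thus each test lies in $k$ of the $k^2$ public sets of its level.

All batches are allowed. The public price $\bar c_B$ is the lowest of the following offers:
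\begin{itemize}
\item the \emph{generic} offer $\psi(|B|)$, where $\psi(x)=\rho\,(x/n)^\eta$;
\item the \emph{level-$j$} offer $\rho w_j/k$, available if $B\sse A_{j,q}$ for some $q$.
\end{itemize}
The function $\psi$ is increasing and subadditive. Let $\bar c(S)$ be the least public price of a cover of $S$, and note that $\bar c(S)\le\psi(n)=\rho$.

\begin{lemma}\label{lem:public}
Every solution of the public instance costs at least $e^{-R}(\Lambda-o_\epsilon(1))$.
\end{lemma}

\begin{proof}
Each batch is performed with probability at least $e^{-R}$. So we may assume that the total price of the solution is at most $\Lambda$. Call a batch \emph{large} if its price is at least $\kappa\rho$. For every other batch, fix an offer that attains its price.

\emph{Prefixes without a large batch.} Consider such a prefix. Let $s$ be its total price and $y$ the reward of the tests that it leaves untested. A nonempty generic batch $B$ in the prefix has $|B|/n<\kappa^{1/\eta}$. By (C2),
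\[
\frac{\psi(|B|)}{r(B)}=\frac\rho R\Bigl(\frac{|B|}n\Bigr)^{\eta-1}\ge\frac\rho R\,\kappa^{1-1/\eta}\ge\Lambda R.
\]
So the generic batches in the prefix have total reward at most $1/R=\epsilon$.

Suppose that the prefix contains $kx_j$ batches that use the level-$j$ offer. For $t\le k^2-k$, any $t$ distinct public sets of a level miss a fraction $\prod_{i=0}^{k-1}\bigl(1-\frac{t}{k^2-i}\bigr)\ge\bigl(1-\frac{t/k}{k-1}\bigr)^k$ of that level. By (C1), the level-$j$ batches therefore miss a fraction of at least $e^{-x_j}-\epsilon^2$ of $V_j$. Put $x(v)=x_j$ for $v\in I_j$. Summing over levels and using $J\epsilon^3=\epsilon$, we get
\begin{equation}\label{eq:prefix}
\frac s\rho\ge\int_0^Re^{-v/u}x(v)\,dv\qquad\text{and}\qquad y+2\epsilon\ge\int_0^Re^{-x(v)}\,dv.
\end{equation}

The first inequality gives $\int_0^ux(v)\,dv\le e\Lambda/\rho$. By Jensen's inequality, the second then gives $y+2\epsilon\ge u\exp(-e\Lambda/(\rho u))$. So $y>0$ by~\eqref{eq:eps}. In particular, the whole solution must contain a large batch.

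Next we bound $s$ in terms of $y$. For $a\in[0,R]$ and $x\ge0$, the inequality $e^z\ge1+z$ implies
\[
e^{-v/u}x+e^{-a/u}e^{-x}\ge\begin{cases}e^{-a/u}&\text{if }v\le a,\\ e^{-v/u}\bigl(1+\frac{v-a}u\bigr)&\text{if }v>a.\end{cases}
\]
The right side has integral $(a+2u)e^{-a/u}$ over $v\in[0,\infty)$. The range $v>R$ contributes at most $\tau=(R+2u)e^{-R/u}$ of this. With~\eqref{eq:prefix}, we obtain
\[
s/\rho\ge e^{-a/u}(a+2u-y-2\epsilon)-\tau.
\]
Define $g(y)=2u-y$ for $0\le y\le u$, and $g(y)=ue^{1-y/u}$ for $y\ge u$. This function is decreasing and continuously differentiable, and $g'\ge-g/u$. Choosing $a=\max\{0,y+2\epsilon-u\}\le R$ gives
\begin{equation}\label{eq:price}
s/\rho\ge g(y+2\epsilon)-\tau\ge\kappa\,g(y)-\tau.
\end{equation}

\emph{The expected cost.} A batch that starts with untested reward $y$ is performed with probability $e^{y-R}=e^{-R}\int_{-\infty}^ye^v\,dv$. Hence $e^R\cdot\cost=\int_{-\infty}^Re^vs(v)\,dv$, where $s(v)$ is the total price of the batches that start with untested reward greater than $v$.

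Let $z$ be the untested reward when the first large batch starts. For $z\le v<R$, the batches counted in $s(v)$ form a prefix that has no large batch and leaves reward at most $v$. So $s(v)\ge\rho(\kappa g(v)-\tau)$ by~\eqref{eq:price}. For $v<z$, they include the first large batch and everything before it, so $s(v)\ge\rho(\kappa g(z)-\tau)+\kappa\rho$. Therefore
\[
e^R\cdot\cost\ge\kappa\rho\,\Psi(z)-\rho\tau e^R,\qquad\text{where}\quad\Psi(z)=e^z(g(z)+1)+\int_z^Re^vg(v)\,dv.
\]
The derivative $\Psi'(z)=e^z(1+g'(z))$ is zero for $z\le u$ and positive for $z>u$. So
\[
\Psi(z)\ge\Psi(u)=e^u(1+u)+\frac{u^2}{1-u}\Bigl(e^u-e^{1-R(1-u)/u}\Bigr)=\frac{e^u}{1-u}-o_\epsilon(1).
\]
Finally, $\kappa=1-o_\epsilon(1)$, and $\tau e^R=o_\epsilon(1)$ because $u<1$.
\end{proof}

\subsection{Hiding a Cheap Solution}

Form a set $Z$ by including each test independently with probability $\nu$. Each test in $Z$ receives an independent uniform \emph{label} from $\{0,\dots,J\}$, and each test in $V_j\setminus Z$ receives label $j$. Let $O_j$ be the set of tests with label $j$. The \emph{planted} instance has all the public offers and, for $0\le j\le J$,
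\begin{itemize}
\item the \emph{hidden} offer $b_j=w_j+\xi$, available if $B\sse O_j$.
\end{itemize}
Its price $c_B\le\bar c_B$ is the lowest available offer, and $c(S)$ is the corresponding cover cost. Both $c_B$ and $\bar c_B$ are monotone in $B$, as required.

Below, \emph{with high probability} (w.h.p.) means with probability $1-e^{-\Omega(n)}$ over $Z$ and the labels. The implied constant depends only on the parameters fixed above.

\begin{lemma}\label{lem:planted}
W.h.p., the planted instance has $\opt\le e^{-R}\bigl(\frac\rho\gamma+\frac{u^2}{1-u}+o_\epsilon(1)\bigr)$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality, w.h.p.\ $r(Z)\le2\nu R\le\epsilon$. Consider the solution $\langle O_J,\dots,O_1,O_0\rangle$. When $O_j$ starts, the untested tests lie in $V_1\cup\dots\cup V_j\cup Z$, so their reward is at most $(j+1)\epsilon$. For $j\ge1$ we have $b_j\le(1+\epsilon)w_j$, and $(j+1)\epsilon\le v+2\epsilon$ for all $v\in I_j$. Hence
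\[
e^R\cdot\opt\le e^\epsilon b_0+(1+\epsilon)e^{2\epsilon}\int_0^\infty e^{v-v/u}\,dv=\frac\rho\gamma-u+\frac u{1-u}+o_\epsilon(1).\qedhere
\]
\end{proof}

The next two lemmas show that an exact answer for the public instance is, w.h.p., a valid approximate answer for the planted instance. For the value oracle, the reason is that every big set contains a constant fraction of each label, and $\psi$ grows very slowly. So hidden offers save nothing unless all labels are used.

\begin{lemma}\label{lem:value}
For each fixed $S\sse[n]$, w.h.p.\ $c_S=\bar c_S$ and $\bar c(S)\le\gamma\,c(S)$.
\end{lemma}

\begin{proof}
The labels are independent, and each test receives each label with probability at least $2\mu$. By Hoeffding's inequality, any fixed set $W$ with $|W|>\delta n$ satisfies w.h.p.
\begin{equation}\label{eq:mix}
|W\cap O_l|\ge\mu|W|\qquad\text{for all }l\in\{0,\dots,J\}.
\end{equation}
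If $|S|\le\delta n$, then $\bar c_S\le\xi/2$ by (C3), which is below every hidden offer. If $|S|>\delta n$, then by~\eqref{eq:mix} w.h.p.\ no hidden offer is available for $S$. This proves the first claim.

For a family $\mathcal A$ of public sets, let $W_{\mathcal A}=S\setminus\bigcup_{A\in\mathcal A}A$. We claim that w.h.p.
\begin{equation}\label{eq:robust}
\psi(|W_{\mathcal A}|)\le\psi(|W_{\mathcal A}\cap O_l|)+\xi\qquad\text{for all $\mathcal A$ and all $l$.}
\end{equation}
If $|W_{\mathcal A}|\le\delta n$, this follows from (C3). Otherwise it follows from~\eqref{eq:mix}, since $\psi(x)-\psi(\mu x)\le\rho(1-\mu^\eta)\le\xi$ for $x\le n$. The number of families is $2^{Jk^2}$, a constant, so a union bound gives~\eqref{eq:robust}.

Now take a cheapest cover of $S$ in the planted instance, and fix an offer that attains the price of each of its batches. If no hidden offer is used, then $c(S)\ge\bar c(S)$. If the hidden offers of all $J+1$ labels are used, then $c(S)\ge\sum_{j=0}^Jw_j=\rho/\gamma\ge\bar c(S)/\gamma$.

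In the remaining case, some hidden offer is used, but that of some label $l$ is not. Let $\mathcal A$ be the family of public sets behind the level offers in the cover, and let $s$ be the total paid for these offers. The set $W_{\mathcal A}\cap O_l$ must be covered by generic batches, which cost at least $\psi(|W_{\mathcal A}\cap O_l|)$ in total. The hidden offers cost at least $\xi$. By~\eqref{eq:robust},
\[
c(S)\ge s+\psi(|W_{\mathcal A}\cap O_l|)+\xi\ge s+\psi(|W_{\mathcal A}|)\ge\bar c(S).
\]
The last step holds because $\mathcal A$ and $W_{\mathcal A}$ together cover $S$ using public offers only.
\end{proof}

\begin{lemma}\label{lem:ratio}
Fix $U\sse[n]$ and pass probabilities $p'\in(0,1]^n$ with $\prod_{i\in U}p'_i<1$. Let $\bar\lambda$ and $\lambda$ be the minimum ratios over batches $B\sse U$, with respect to $p'$, in the public and planted instances. Then w.h.p.\ $\bar\lambda\le\rho\lambda$.
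\end{lemma}

\begin{proof}
Let $r'(B)=\sum_{i\in B\cap U}\ln(1/p'_i)$ and $f(B)=1-e^{-r'(B)}$. The function $f$ is monotone and subadditive. By monotonicity of prices, $\bar\lambda f(B)\le\bar c_B$ for all $B\sse[n]$. So only the hidden offers can give a ratio below $\bar\lambda$, and it suffices to show $\bar\lambda f(O_j)\le\rho b_j$ for all $j$.

Let $H$ be the set of tests $i$ with $r'(\{i\})>r'(U)/(\delta n)$, and put $V_0=\emptyset$. Then $O_j\sse V_j\cup H\cup(Z\setminus H)$. We bound these three parts separately.
\begin{itemize}
\item For $j\ge1$, averaging gives a public set with $r'(A_{j,q})\ge r'(V_j)/k$. Since $1-e^{-kx}\le k(1-e^{-x})$, we get $\bar\lambda f(V_j)\le k\bar\lambda f(A_{j,q})\le\rho w_j$. The bound $\bar\lambda f(V_0)\le\rho w_0$ is trivial.
\item We have $|H|\le\delta n$, so $\bar\lambda f(H)\le\xi/2$ by (C3).
\item We have $\EX[r'(Z\setminus H)]\le\nu\,r'(U)$ and $\sum_{i\notin H}r'(\{i\})^2\le r'(U)^2/(\delta n)$. By Hoeffding's inequality, $r'(Z\setminus H)\le2\nu\,r'(U)$ except with probability $\exp(-2\nu^2\delta n)$. By averaging, some public set $A$ has $r'(A)\ge r'(U)/(Jk)=2\nu\,r'(U)$. So w.h.p.\ $\bar\lambda f(Z\setminus H)\le\bar\lambda f(A)\le\xi/2$ by (C1).
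\end{itemize}
Adding the three bounds gives $\bar\lambda f(O_j)\le\rho w_j+\xi\le\rho b_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemmas~\ref{lem:public} and~\ref{lem:planted}, w.h.p.\ the public optimum exceeds the planted optimum by a factor of at least
\[
\frac{\rho e^u}{u^2+(1-u)\rho/\gamma}-o_\epsilon(1).
\]
If $\gamma>\rho$, the fraction equals $\gamma e^{\rho/\gamma}$ at $u=\rho/\gamma$. If $\gamma\le\rho$, it tends to $e\rho$ as $u\to1$. So we can fix $u$, and then $\epsilon$, such that this factor is larger than $\Gamma'$.

For every possible query, fix an exact answer for the public instance. The oracles of a planted instance return this public answer whenever it is valid for that instance, and an exact answer otherwise. They are therefore always valid. Since $c_B\le\bar c_B$ for all $B$, Lemmas~\ref{lem:value} and~\ref{lem:ratio} show that any fixed query receives its public answer w.h.p.

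Fix the random bits of the algorithm and run it on the public instance. This determines at most $2^{\alpha n}$ queries and at most $n$ nonempty output batches, none of which depend on the labels. Take $\alpha$ small enough and $n$ large. By a union bound, the following all hold with probability at least $1-2^{-\alpha n}$: each of these queries receives its public answer, each output batch has $c_B=\bar c_B$, and the bound of Lemma~\ref{lem:planted} holds. In that event the algorithm behaves in the same way on the planted instance. Its output costs at least the public optimum, which is more than $\Gamma'\cdot\opt$. Averaging over the random bits gives a single planted instance on which this happens with probability at least $1-2^{-\alpha n}$.
\end{proof}

\paragraph{Normalized prices.}
Run the construction with $\gamma=1$, and charge every set $S$ the amount $c(S)$. All oracle answers stay valid, because prices only decrease while the cover costs and the minimum ratios do not change. (For the ratios, this uses the subadditivity of $1-P$.) By Lemma~\ref{lem:value}, w.h.p.\ each output batch has $c(B)=\bar c(B)$. Normalization does not change the public optimum or the planted optimum, so the proof above goes through. Thus no ratio below $e\rho$ is attainable with normalized prices, even with an exact value oracle.

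\section*{AI Disclosure}
The results and text of this paper were produced by Claude, an AI system. They have not been checked by a human referee.

\end{document}
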